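\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\M{{\mathcal M}}
\def\ov{\overline}
\def\d{\partial}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}

\begin{abstract}
We give a short proof of Zaitsev's theorem that germs of holomorphic maps
from a minimal to a finitely nondegenerate generic real-analytic CR manifold
depend analytically on their jets, provided they are surjective on complex
tangent spaces. The complexification of the source is sliced into graphs of
local biholomorphisms. The parametrization is then obtained from products of
these maps by the ordinary implicit function theorem and the identity
principle. Apart from basic calculus, only Nagano's theorem is quoted.
\end{abstract}

\title[Schwarz reflections and dependence on $k$-jets]
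{Schwarz reflections and analytic dependence of CR maps on $k$-jets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction.}

Throughout the paper $M\subset\C^n$ and $M'\subset\C^{n'}$ are generic
real-analytic submanifolds of codimensions $d$ and $d'$, and $x$ is a point
of $M$. Their complex tangent spaces $T^cM$ and $T^cM'$ have complex
dimensions $m:=n-d$ and $m':=n'-d'$. We consider germs at $x$ of holomorphic
maps sending $M$ into $M'$. Neither the value at $x$ nor the domain of
definition is prescribed.

Baouendi, Ebenfelt and Rothschild \cite{BER98} showed that, under suitable
nondegeneracy conditions, biholomorphic germs of this kind are determined by
a finite jet. In \cite{BER97} they parametrized them by their jets in the
case of hypersurfaces. The parametrization in arbitrary dimensions and
codimensions is due to Zaitsev \cite{Z}, and our purpose is to give a simpler
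proof of his theorem. We first fix the terminology, following \cite{Z}.

The $k$-jet $j^k_zf$ is identified with the collection
$(\d^\alpha f(z))_{|\alpha|\le k}$, which is a point of a complex vector
space $J^k$.

\begin{Def}\label{andep}
Let $S$ be a set of germs at $x$ of holomorphic maps into $\C^{n'}$. Its
elements {\em depend analytically on their $k$-jets} if
\begin{enumerate}
\item the map $f\mapsto j^k_xf$ is injective on $S$;
\item each $f_0\in S$ admits neighborhoods $U$ of $j^k_xf_0$ and $U(x)$ of $x$
such that all $f\in S$ with $j^k_xf\in U$ extend holomorphically to $U(x)$;
\item these extensions are given by $f(z)=F(j^k_xf,z)$ for a single
holomorphic map $F\colon U\times U(x)\to\C^{n'}$.
\end{enumerate}
\end{Def}

Let $\rho(z,\bar z)=0$ be a real vector-valued defining equation of $M$. The
{\em complexification} of $M$ is $\M:=\{(z,\zeta):\rho(z,\zeta)=0\}$, and the
{\em Segre variety} of a point $w$ is $Q_w:=\{z:(z,\bar w)\in\M\}$. The same
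objects for $M'$ carry a prime.

\begin{Def}\label{nondeg}
$M'$ is {\em $r$-nondegenerate} $(r\ge1)$ if, for every $x'\in M'$, the map
assigning to $w\in Q'_{x'}$ the $r$-jet of the submanifold $Q'_w$ at $x'$ is
an (antiholomorphic) immersion at $w=x'$.
$M$ is {\em minimal} at $x$ if every CR submanifold of $M$ through $x$ of CR
dimension $m$ contains a neighborhood of $x$ in $M$.
A germ $f$ at $x$ is {\em admissible} if $f(M)\subset M'$ and
$df(T^c_xM)=T^c_{f(x)}M'$.
\end{Def}

\begin{Th}[{\cite[Theorem 1.2]{Z}}]\label{main}
If $M$ is minimal at $x$ and $M'$ is $r$-nondegenerate, then the admissible
germs at $x$ depend analytically on their $k$-jets for $k=2r(d+1)$.
\end{Th}

The earlier proofs start by iterating a reflection identity along chains of
Segre varieties. This yields $f\circ v$ in terms of a jet of $f$, where the
Segre map $v$ has generic rank $n$ by the minimality criterion of
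\cite{BER96}. The main difficulty is to recover $f$ from $f\circ v$, because
$v$ is not a submersion at the origin and the domain of $f$ is unknown.
In \cite{Z} this is done by constructing liftings over open sets that have the
base point on their boundary. In \cite{BER99} it is done by an implicit
function theorem with singularities followed by a division argument; see also
\cite{KZ,MZ}. The short treatment in \cite{DLR} invokes the theorem of Juhlin
and Lamel \cite{JL} on inverting composition operators. The papers
\cite{BER99,DLR} obtain more than Theorem~\ref{main}, notably rational
dependence on the jets, which we do not consider.

We need none of these tools, and we use neither normal coordinates nor
iterated complexifications. The proof rests on two observations.
First, $\M$ is a union of graphs of local biholomorphisms $\sigma_t$, the
complexified Schwarz reflections in totally real slices of $M$. A Segre chain
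thus becomes a product $\Sigma_a$ of {\em invertible} maps. The iteration
reduces to the chain rule, and the minimality criterion to a dimension count.
Second, the map $(a,b)\mapsto\Sigma_b^{-1}\Sigma_a(x)$ is a submersion at
generic points of the diagonal $a=b$ and sends the whole diagonal to $x$.
Hence any germ at $x$, however small its domain, can be composed with this map
near the {\em whole} diagonal. The identity principle then carries the jet
formula to a point where the ordinary implicit function theorem applies.

\smallskip
\noindent{\bf Remark.}
Several ingredients are adapted from earlier work. The reflection identity
and its iteration go back to \cite{BER96,BER98,Z}. The idea of running
through a chain forth and back, and a use of the identity principle along a
path, are in \cite{Z}. Chains returning submersively to the base point appear
in \cite{BER99,BER03,Me}. Gaussier and Merker \cite{GM} use them to
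parametrize automorphisms, and this is the closest precedent for
\S\ref{end}. The dimension count is Krener's argument from control theory
\cite{K}; Segre sets were treated by related vector field methods in
\cite{Me,BER03}. Describing an incidence relation by a family of
diffeomorphisms is familiar from the theory of Radon transforms \cite{CNSW}.
What is offered here is the use of the two observations above to shorten the
whole argument.
\smallskip

The proof occupies \S\S\ref{slices}--\ref{proof}. In \S\ref{half}, which is
not needed for Theorem~\ref{main}, we show that the sharper order $r(d+1)$ of
\cite{BER99} follows from the same lemmata.

\section{Slices of the complexification and nondegeneracy conditions.}
\label{slices}

Let $S$ be the set of admissible germs and fix $f_0\in S$. We may assume that
$x=0$ and $f_0(0)=0$. For a holomorphic map $g$ we put
$\bar g(\zeta):=\ov{g(\bar\zeta)}$.

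Choose linear coordinates $z=(z^1,z^2)\in\C^m\times\C^d$ with
$T^c_0M=\{z^2=0\}$. The matrices $\d\rho/\d z^2$ and $\d\rho/\d\zeta^2$ are
then invertible at the origin. Hence the system
\begin{equation}\label{system}
\rho(z,\zeta)=0,\qquad z^1-\zeta^1=2it\qquad(t\in\C^m)
\end{equation}
can be solved near the origin both for $\zeta$ and for $z$:
\[
\zeta=\sigma_t(z),\qquad z=\sigma_t^{-1}(\zeta).
\]
Both solutions are holomorphic in all variables, and $\sigma_0(0)=0$. Each of
the pairs $(z,t)$ and $(\zeta,t)$ is a coordinate system on $\M$. Since $\rho$
is real, (\ref{system}) is invariant under
$(z,\zeta,t)\mapsto(\bar\zeta,\bar z,\bar t)$, which means that
\begin{equation}\label{real}
\ov{\sigma_t(z)}=\sigma_{\bar t}^{-1}(\bar z).
\end{equation}
For real $t$, the map $z\mapsto\ov{\sigma_t(z)}$ is the Schwarz reflection in
$M\cap\{{\rm Im}\,z^1=t\}$.

Each hypothesis of Theorem~\ref{main} on the manifolds enters through one
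lemma. For minimality we use Nagano's theorem \cite{N}: {\em if $\mathfrak g$
is a Lie algebra of real-analytic vector fields on a real-analytic manifold,
then through each point there passes a local submanifold $N$ with
$T_pN=\{X(p):X\in\mathfrak g\}$ for all $p\in N$.}

\begin{Lemma}\label{growth}
Let $V\subset\C^n$ be a nonempty complex submanifold of dimension less than
$n$, and let $D\subset\C^m$ be a nonempty open set, both lying sufficiently
close to the origin. Then each of the two maps
$V\times D\ni(z,t)\mapsto\sigma_t^{\pm1}(z)$ has rank greater than $\dim V$
at some point.
\end{Lemma}

\begin{proof}
Apply Nagano's theorem to the Lie algebra generated by a real-analytic frame
of $T^cM$. The resulting submanifold through $0$ has CR dimension $m$, so it
is open in $M$ by minimality. Thus the $(0,1)$ and $(1,0)$ vector fields and
their iterated brackets span $T_0M\otimes\C$. On replacing $\bar z$ by
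$\zeta$, these fields become sections of the subbundles $\ker dz$ and
$\ker d\zeta$ of $T\M$, both of rank $m$. Hence such sections and their
iterated brackets span $T\M$ at the origin, and so at all nearby points.

The submanifold $N:=\{(z,\sigma_t(z)):z\in V,\ t\in D\}$ of $\M$ has dimension
$\dim V+m<\dim\M$, and $\ker dz$ is tangent to it. If $\ker d\zeta$ were also
tangent to $N$ everywhere, so would be all the brackets, which is impossible.
At some point, therefore, $TN\cap\ker d\zeta$ has dimension less than $m$, and
there $\zeta|_N$ has rank greater than $\dim V$. For $\sigma_t^{-1}$,
interchange $z$ and $\zeta$.
\end{proof}

In the target choose linear coordinates $(p,q)\in\C^{m'}\times\C^{d'}$ with
$T^c_0M'=\{q=0\}$. Write $\M'$ near the origin as a graph
$q=\theta(p,\zeta')$, where $\zeta'\in\C^{n'}$, and put
\[
\Theta(p,\zeta'):=\big(\d_p^\alpha\theta(p,\zeta')\big)_{|\alpha|\le r}.
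\]

\begin{Lemma}\label{left}
There is a holomorphic map $R$ near $(0,\Theta(0,0))$ such that
$R(p,\Theta(p,\zeta'))=\zeta'$ for all small $(p,\zeta')$.
\end{Lemma}

\begin{proof}
The component $\theta(0,\cdot)$ of $\Theta(0,\cdot)$ is a submersion at $0$,
since $M'$ is generic. Its zero set is $\{\bar w:w\in Q'_0\}$. On this set
$\Theta(0,\bar w)$ represents the $r$-jet of $Q'_w$ at $0$, so the restriction
of $\Theta(0,\cdot)$ to it is an immersion at $0$ by Definition~\ref{nondeg}.
Hence $\Theta(0,\cdot)$ itself is an immersion at $0$. So is
$(p,\zeta')\mapsto(p,\Theta(p,\zeta'))$, which therefore has a local left
inverse.
\end{proof}

\section{Parametrization along products of reflections.}\label{products}

For $s\ge1$ put
\[
\big(\sigma^{(s)}_t,\,f^{(s)}\big):=
\begin{cases}
(\sigma_t,\,\bar f)&\text{if $s$ is odd},\\
(\sigma_t^{-1},\,f)&\text{if $s$ is even}.
\end{cases}
\]
For $a=(a_1,\dots,a_s)\in(\C^m)^s$ near $0$ define the local biholomorphism
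\[
\Sigma^s_a:=\sigma^{(s)}_{a_s}\circ\dots\circ\sigma^{(1)}_{a_1}.
\]

\begin{Prop}\label{param}
For each $s\ge1$ there is a holomorphic map $\Psi_s$ near
$(0,0,j^{sr}_0f_0)$ such that every $f\in S$ with $j^{sr}_0f$ sufficiently
close to $j^{sr}_0f_0$ satisfies
\begin{equation}\label{iter}
f^{(s)}\big(\Sigma^s_a(z)\big)=\Psi_s(a,z,j^{sr}_zf)
\end{equation}
as an identity of germs at $(a,z)=(0,0)$.
\end{Prop}

\begin{proof}
{\em The case $s=1$.}
Write $f=(g,h)$ in the coordinates $(p,q)$. If $f(0)$ is close to $0$, the
inclusion $f(M)\subset M'$ complexifies to
\begin{equation}\label{basic}
h(z)=\theta\big(g(z),\bar f(\zeta)\big)\quad\text{on $\M$ near the origin.}
\end{equation}
Let $L_1,\dots,L_m$ be the partial derivatives with respect to the components
of $t$ in the coordinates $(\zeta,t)$ on $\M$. They annihilate
$\bar f(\zeta)$, and at the origin the vectors $L_iz$ span $T^c_0M$. Since
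$f_0$ is admissible, we can renumber them so that the matrix
\[
A:=(L_ig_j)_{1\le i,j\le m'}
\]
is invertible at the origin for $f=f_0$. It is then invertible there for all
$f$ with a nearby $1$-jet.

The vector fields $X_i:=\sum_{j\le m'}(A^{-1})_{ij}L_j$ satisfy
$X_ig_j=\delta_{ij}$ and $X_i\bar f=0$. Applying them repeatedly to
(\ref{basic}) gives $(X^\alpha h)_{|\alpha|\le r}=\Theta(g,\bar f)$. By
Lemma~\ref{left},
\[
\bar f(\zeta)=R\big(g(z),(X^\alpha h)_{|\alpha|\le r}\big).
\]
Each $X^\alpha h$ is a polynomial in $j^r_zf$ and $1/\det A$ whose
coefficients are holomorphic on $\M$ and independent of $f$. For $f=f_0$, the
argument of $R$ at the origin is $(0,\Theta(0,0))$. In the coordinates
$(z,t)$ we have thus obtained
\begin{equation}\label{one}
\bar f(\sigma_t(z))=\Psi_1(t,z,j^r_zf),\qquad
f(\sigma_t^{-1}(\zeta))=\bar\Psi_1(t,\zeta,j^r_\zeta\bar f),
\end{equation}
with $\Psi_1$ holomorphic near $(0,0,j^r_0f_0)$. The second identity is the
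conjugate of the first, by (\ref{real}).

{\em From $s$ to $s+1$.}
Put $y:=\Sigma^s_a(z)$ and differentiate (\ref{iter}) up to $r$ times in $z$.
Since $\Sigma^s_a$ is biholomorphic, the chain rule expresses $j^r_yf^{(s)}$
as a holomorphic function of $(a,z,j^{(s+1)r}_zf)$ that does not depend on
$f$. Substitute this into the appropriate identity in (\ref{one}), which gives
$f^{(s+1)}(\sigma^{(s+1)}_{a_{s+1}}(y))$ in terms of
$(a_{s+1},y,j^r_yf^{(s)})$. At the origin and for $f=f_0$ the substituted
value is $(0,0,j^r_0f_0^{(s)})$. The composite $\Psi_{s+1}$ is therefore
holomorphic near $(0,0,j_0^{(s+1)r}f_0)$.
\end{proof}

\section{Proof of Theorem~\ref{main}.}\label{proof}

\subsection{The rank of the products.}

Put $v_s(a):=\Sigma^s_a(0)$. The generic rank of $v_s$ is its maximal rank on
a small ball about $0$. By the identity principle it does not depend on the
ball.

\begin{Lemma}\label{rank}
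The map $v_{d+1}$ has generic rank $n$.
\end{Lemma}

\begin{proof}
The first component of $v_1(t)$ is $-2it$, so $v_1$ has rank $m=n-d$. Let
$v_s$ have generic rank $e$. Near a point where this rank is attained, chosen
close to $0$, the map $v_s$ is a submersion onto an $e$-dimensional
submanifold $V$. Since $v_{s+1}(a,t)=\sigma^{(s+1)}_t(v_s(a))$ and $\sigma_t$
is biholomorphic, the generic rank of $v_{s+1}$ is at least $e$. If $e<n$, it
is greater than $e$ by Lemma~\ref{growth}. The value $n$ is thus reached
after at most $d$ steps.
\end{proof}

\subsection{The end of the proof.}\label{end}

Let $s:=d+1$, so that $k=2sr$. The inverse of $\Sigma^s_b$ is the product of
the inverse factors in reverse order. Hence
\[
w(a,b):=(\Sigma^s_b)^{-1}\big(\Sigma^s_a(0)\big)
=\Sigma^{2s}_{(a_1,\dots,a_s,b_s,\dots,b_1)}(0).
\]
Apply Proposition~\ref{param} to this product of $2s$ factors and set $z=0$.
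We get a ball $B\subset\C^{ms}$ about $0$, a neighborhood $U$ of $j^k_0f_0$,
and a holomorphic map $\Psi$ on $B\times B\times U$, such that every $f\in S$
with $j^k_0f\in U$ satisfies
\begin{equation}\label{return}
f(w(a,b))=\Psi(a,b,j^k_0f)\quad\text{for $(a,b)$ near $(0,0)$.}
\end{equation}
We take $B$ so small that $w$ is holomorphic on $B\times B$ and
\[
w(a,a)=0,\qquad \Sigma^s_b(w(a,b))=v_s(a)\qquad(a,b\in B).
\]

By Lemma~\ref{rank} there is a point $c\in B$ at which $v_s$ has rank $n$. By
the last identity, $w(\cdot,c)$ also has rank $n$ at $c$, where it takes the
value $0$. The implicit function theorem gives a ball $U(0)\subset\C^n$ about
$0$ and a holomorphic map $u\colon U(0)\to B$ with $u(0)=c$ and
$w(u(z),c)=z$. Define
\[
F\colon U\times U(0)\to\C^{n'},\qquad F(j,z):=\Psi(u(z),c,j).
\]
None of these choices involves $f$.

Now let $f\in S$ with $j^k_0f\in U$, and let $\Omega$ be any open neighborhood
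of $0$ on which $f$ is holomorphic. Both sides of (\ref{return}) are
holomorphic on the open set $w^{-1}(\Omega)\subset B\times B$. This set
contains the diagonal $\{(a,a):a\in B\}$, which is connected. Hence $(0,0)$
and $(c,c)$ lie in the same component of it, and by the identity principle
(\ref{return}) holds near $(c,c)$. Substituting $(a,b)=(u(z),c)$, we find
\[
f(z)=F(j^k_0f,z)\quad\text{for $z$ near $0$.}
\]
The right-hand side is holomorphic on all of $U(0)$, which proves (2) and (3)
in Definition~\ref{andep}. If $f\in S$ has the same $k$-jet as $f_0$, the
formula gives $f=f_0$. Since $f_0\in S$ was arbitrary, (1) holds as well.
\qed

\section{Halving the order of the jets.}\label{half}

The return trip can be replaced by a mean value. The following argument is an
integral form of the extraction of a constant Laurent coefficient in
\cite[\S4.1]{BER99}, where the order $r(d+1)$ was first obtained.

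\begin{Prop}
Theorem~{\rm\ref{main}} remains true with $k=r(d+1)$.
\end{Prop}

\begin{proof}
Let $s:=d+1$, $k:=sr$ and $v:=v_s$. Proposition~\ref{param} with $z=0$ gives a
holomorphic map $\Psi$ on some $B\times U$ such that
\begin{equation}\label{oneway}
f^{(s)}(v(a))=\Psi(a,j^k_0f)\quad\text{for $a$ near $0$,}
\end{equation}
whenever $f\in S$ and $j^k_0f\in U$. By Lemma~\ref{rank}, some $n\times n$
minor $\Delta$ of $dv$ is not identically zero. Choose $c\in B$ with
$\Delta(\lambda c)\ne0$ for all $\lambda\in\C$ with $0<|\lambda|\le1$. We solve
\[
v(u(\lambda,z))=v(\lambda c)+z,\qquad u(\lambda,0)=\lambda c,
\]
letting only the $n$ coordinates that belong to $\Delta$ depend on $z$. The
local solutions are unique, so they glue to a holomorphic map $u$ into $B$ on
a neighborhood of $\{0<|\lambda|\le1\}\times\{0\}$. For
$0<\varepsilon\le1$ put
\[
F_\varepsilon(j,z):=\frac1{2\pi i}\int_{|\lambda|=\varepsilon}
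\Psi(u(\lambda,z),j)\,\frac{d\lambda}{\lambda}.
\]
This map is holomorphic for $j\in U$ and $z$ in a neighborhood of $0$
depending only on $\varepsilon$. By Cauchy's theorem, $F_\varepsilon=F_1$ for
small $z$.

Given $f$, take $\varepsilon$ so small that (\ref{oneway}) holds near the
closed disc $\{\lambda c:|\lambda|\le\varepsilon\}$. For small $z$,
$F_\varepsilon(j^k_0f,z)$ is then the mean value over
$|\lambda|=\varepsilon$ of $f^{(s)}(v(\lambda c)+z)$, which is holomorphic for
$|\lambda|\le\varepsilon$. Therefore $f^{(s)}=F_1(j^k_0f,\cdot)$ near $0$. For
even $s$ this is the required formula. For odd $s$ it shows that
$j^k_0\bar f=G(j^k_0f)$, where $G(j):=j^k_0F_1(j,\cdot)$ is holomorphic.
Conjugating, we get $f=\bar F_1(G(j^k_0f),\cdot)$, which is the required
formula after shrinking $U$.
\end{proof}

\end{document}
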